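# A Dichotomy for Counting Small Patterns in Unit Disk Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which patterns can be counted in fixed-parameter tractable time in unit disk graphs, with no assumption on the ply. Let $\tau(P)$ be the order of a largest triangular submatrix, with ones on the diagonal, of the adjacency matrix of a $k$-vertex pattern $P$. We count the copies of $P$ in an $n$-vertex unit disk graph in $k^{O(k)}n^{O(\tau(P)^2)}$ time, and we show that every recursively enumerable pattern class of unbounded $\tau$ is #W[1]-hard.

In particular, counting $k$-paths is #W[1]-hard and has no $f(k)n^{o(k/\log k)}$ time algorithm under the Exponential Time Hypothesis (ETH), although $k$-paths can be detected in $2^{O(\sqrt k)}n^{O(1)}$ time. This answers questions of Nederlof and Szilágyi.

We also classify the patterns for disk graphs and for unit ball graphs in dimension three or more. There, only pattern classes of bounded vertex cover number are tractable. Finally, under the randomized ETH, counting perfect matchings in unit disk graphs of ply $p$ needs $2^{\Omega(\sqrt{pn})}$ time, which is tight from constant to linear ply.

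## 1 Introduction

How hard is it to count the copies of a $k$-vertex pattern $P$ in an $n$-vertex host $G$? For arbitrary hosts, Curticapean and Marx [13] showed that a pattern class is tractable if its vertex cover number is bounded, and #W[1]-hard otherwise. In planar hosts every pattern can be counted in fixed-parameter tractable (FPT) time, even with subexponential dependence on $k$ [24]. Classifications are also known for degenerate hosts [5] and for host classes closed under taking subgraphs [4].

None of these results covers *unit disk graphs*, whose vertices are points in the plane, adjacent when at distance at most 1. These graphs contain arbitrarily large cliques and are not closed under edge deletion. Their density is measured by the *ply* $p$: the largest number of the unit-diameter disks centred at the vertices that share a point. Nederlof and Szilágyi [25] counted copies and induced copies of a unit disk graph $P$ in time
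$$(pk)^{O(\sqrt{pk})}\,\sigma_{O(\sqrt{pk})}(P)^2\,n^{O(1)},$$
where $\sigma_s(P)$ is the number of non-isomorphic separations of $P$ of order at most $s$.

The ply can be as large as $n$. For detection this does little harm, because a $k$-clique contains every pattern. Detection is FPT for all patterns [6], and it takes $2^{O(\sqrt k)}n^{O(1)}$ time for paths [17]. For counting, Nederlof and Szilágyi left several questions open. Does the ply-independent algorithm for paths extend to counting? Can the induced copies of every pattern be counted with the milder dependence $(kp)^{O(\sqrt k)}$ on the ply? How does the complexity vary with the pattern class and the type of geometric host?

**Our Results.** Let $\mathrm{sub}(P,G)$ be the set of injective maps $V(P)\to V(G)$ that send edges to edges. Let $\mathrm{ind}(P,G)$ be the set of those that also send non-edges to non-edges. The classification is governed by the following parameter.

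**Definition 1.** A *staircase* of length $t$ in a graph $P$ consists of vertices $a_1,\dots,a_t,b_1,\dots,b_t$, not necessarily distinct, such that $a_ib_i\in E(P)$ for all $i$ and $a_ib_j\notin E(P)$ for all $i>j$. We write $\tau(P)$ for the largest length of a staircase.

This parameter is also known as the Grundy total domination number [3]. It is at most twice the vertex cover number, but it can be far smaller. Cliques and complete multipartite graphs have $\tau\le2$, and complements of $K_{s,s}$-free graphs have $\tau<4s$. On the other hand, every induced matching is a staircase.

**Theorem 1.** *Given a $k$-vertex graph $P$ with $\tau(P)=t\ge1$ and an $n$-vertex unit disk graph $G$ with an embedding of any ply, one can compute $|\mathrm{sub}(P,G)|$ in $k^{O(k)}n^{O(t^2)}$ time.*

**Theorem 2.** *The following hold for computing $|\mathrm{sub}(P,G)|$ in unit disk graphs $G$ given with an embedding.*

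*(a) The problem is #W[1]-hard, parameterized by $k$, on every recursively enumerable class of patterns with unbounded $\tau$.*

*(b) Assuming ETH, there is a constant $c>0$ such that no fixed pattern with $\tau(P)=t$ sufficiently large admits an $O(n^{c\sqrt t})$ time algorithm.*

*(c) Assuming ETH, there is a constant $c>0$ such that no fixed pattern with an induced matching of sufficiently large size $m$ admits an $O(n^{cm/\log m})$ time algorithm.*

Together these give our main result.

**Corollary 1 (Dichotomy).** *Assume $\mathrm{FPT}\ne\#\mathrm{W}[1]$, and let $\mathcal P$ be a recursively enumerable class of graphs. Counting patterns from $\mathcal P$ in unit disk graphs is FPT if and only if $\tau$ is bounded on $\mathcal P$.*

Since $p\le n$, the next corollary answers the first two questions above in the negative.

**Corollary 2.** *Assuming ETH, $k$-paths, $k$-cycles and $k$-matchings cannot be counted in unit disk graphs in $f(k)n^{o(k/\log k)}$ time, for any function $f$. Nor can $|\mathrm{ind}(P,G)|$ be computed in this time for all $k$-vertex unit disk graphs $P$.*

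The additional tractable patterns disappear once we allow different radii or one more dimension.

**Theorem 3.** *Let the hosts be disk graphs, or unit ball graphs in $\mathbb R^d$ for a fixed $d\ge3$, given with an embedding. Computing $|\mathrm{sub}(P,G)|$ is #W[1]-hard on every recursively enumerable pattern class of unbounded vertex cover number. Assuming ETH, there is a constant $c>0$ such that no fixed pattern of sufficiently large vertex cover number $\nu$ admits an $O(n^{c\sqrt\nu})$ time algorithm.*

Bounded vertex cover number gives polynomial time in all hosts [13], so this is again a dichotomy. For example, counting $k$-cliques is FPT in unit disk graphs and #W[1]-hard in disk graphs.

Our last result concerns the range $p\le k$.

**Theorem 4.** *Assuming the randomized ETH, there is a constant $c$ such that the following holds for every rational $\gamma\in[0,1]$. Perfect matchings cannot be counted in $2^{o(\sqrt{pn})}$ time in $n$-vertex unit disk graphs given with an embedding of ply at most $p=cn^\gamma$.*

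This is tight, since these graphs have treewidth $O(\sqrt{pn})$ [23]. For matchings we have $\sigma_s(P)=k^{O(s)}$, so the exponent in [25] is optimal up to a logarithmic factor throughout this range. A lower bound of the same shape is known for colouring [2].

### 1.1 Our techniques

For Theorem 1 we pass to homomorphisms in the standard way [11]. Whether a placement of the pattern is a homomorphism depends only on the convex hulls of the neighbourhoods. We sweep all these hulls at once by a rotating direction, as in the method of rotating calipers [26]. The key observation is that only $O(t^2)$ pattern vertices matter both before and after any moment of the sweep. Vertices in the interior of the hulls have no natural moment at which to be counted. We therefore move them to the boundary at the price of a sign, using the familiar edge-by-edge count of the points in a convex polygon [15].

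For Theorems 2 and 3 we use interpolation and inclusion–exclusion, in the spirit of [11,12]. Copying disks and interpolating gives vertices of weight $-1$. These cancel everything except the configurations in which prescribed pairs of disks barely touch. A staircase is exactly what is needed to make the touching pairs form a grid. The realization of point–line configurations by nearly tangent disks is a perturbation argument of a known kind; compare [1].

Interpolation increases the ply too much for Theorem 4, so there we work modulo 3. Row operations on permanents and hafnians with repeated rows modulo a prime appear in [10,18,19].

**Organization.** Section 2 collects notation and known hardness results. Section 3 proves Theorem 1, Section 4 proves Theorems 2 and 3, and Section 5 proves Theorem 4. Section 6 lists open problems.

## 2 Preliminaries

**Notation.** We write $[k]=\{1,\dots,k\}$ and use the Iverson bracket. Embeddings have rational coordinates, and running times suppress a polynomial factor in their bit length. Hardness refers to parameterized Turing reductions. The graph $G^\circ$ is $G$ with a loop added at every vertex, and $\hom(F,G^\circ)$ is the number of homomorphisms from $F$ to $G^\circ$. Definition 1 applies unchanged to graphs with loops.

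**Quotients and staircases.** For a partition $\pi$ of $V(P)$, the graph $P/\pi$ is obtained by identifying each block to one vertex, keeping loops. Möbius inversion gives
$$|\mathrm{sub}(P,G)|=\sum_\pi\ \hom(P/\pi,G^\circ)\prod_{B\in\pi}(-1)^{|B|-1}(|B|-1)!\,.\tag{1}$$

**Lemma 1.** *We have $\tau(P/\pi)\le\tau(P)$. Moreover, a loopless graph $P$ has a staircase of length at least $\tau(P)/3$ whose vertices are all distinct.*

*Proof.* Given a staircase of $P/\pi$, choose an edge of $P$ representing each of its edges $a_ib_i$. These edges form a staircase of $P$.

In any staircase the $a_i$ are distinct, and so are the $b_i$. Hence each edge $a_ib_i$ meets at most two of the others, and we can greedily keep a third of them. ∎

**Constraint satisfaction.** A *CSP on a graph $\Gamma$* has a variable with domain $[D]$ for every vertex and a set of allowed pairs of values for every edge. We use two known results.

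**Lemma 2.** *(a) Counting the solutions of CSPs on the $g\times g$ grid is #W[1]-hard, parameterized by $g$. Assuming ETH, there is $c>0$ such that for no sufficiently large fixed $g$ can they be decided in $O(D^{cg})$ time.*

*(b) [9,22] Assuming ETH, there is $c>0$ such that for no sufficiently large fixed $\ell$ can CSPs on 4-regular bipartite graphs with at most $\ell$ vertices be decided in $O(D^{c\ell/\log\ell})$ time.*

Part (a) is the Grid Tiling reduction [21] from cliques [7,16]. The variable $(i,j)$ takes a pair of vertices, equal if $i=j$ and adjacent otherwise. Rows agree on the first entry and columns on the second. The solutions then correspond to the ordered $g$-cliques.

## 3 Proof of Theorem 1: The algorithm

By (1) and Lemma 1, it suffices to compute $\hom(F,G^\circ)$ for a graph $F$, possibly with loops, that has $k\le n$ vertices and $\tau(F)\le t$. A vertex without neighbours contributes a factor $n$, so we assume there is none. In this section $N(v)$ is the neighbourhood of $v$ in $F$.

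**General position.** Choose $\delta>0$ such that no two vertices of $G$ have distance in $(1,1+4\delta]$, and let $r=1+2\delta$. For every $u\in V(F)$, make a copy $R_u$ of the $n$ points of $G$, moving each point by less than $\delta$. Then $\hom(F,G^\circ)$ is the number of maps $\phi$ with $\phi(u)\in R_u$ under which every edge of $F$ has length at most $r$.

Call these $kn$ points *real*, and call a line through two of them *spanned*. We may assume the following.

- **(G1)** The real points are distinct, and no three are collinear.
- **(G2)** The vertical line through a real point contains no other real point, and none of its other points lies on two spanned lines.

For (G1), place the points one at a time on a fine grid. For (G2), apply a rational rotation. Each step has to avoid only polynomially many bad choices.

A point is *virtual for $u$* if it lies on a spanned line and strictly above a point of $R_u$ on the same vertical line. A *placement* $\phi$ maps every vertex $u$ to a point of $R_u$ or to a virtual point for $u$. By (G2), different vertices get different abscissae.

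**Directions.** A direction is *critical* if it is horizontal or orthogonal to the difference of two distinct real or virtual points. Between consecutive critical directions, all directions $\theta$ induce the same strict order $\langle\cdot,\theta\rangle$ on these points. Fix a set $\mathcal D=-\mathcal D$ with one direction from each such open arc, and fix a linear order $\preceq$ on $\mathcal D$. The *angle* $\alpha(\theta)\in(0,\pi)$ of a non-horizontal direction is the angle from the horizontal axis to the line that $\theta$ spans. Thus $\alpha(-\theta)=\alpha(\theta)$.

Given a placement and a set $X\subseteq V(F)$, let
$$h_v(X,\theta)=\max\{\langle\phi(u),\theta\rangle: u\in N(v)\cap X\},$$
with $\max\emptyset=-\infty$. A vertex $u\in X$ is *active in $X$ in direction $\theta$* if $\langle\phi(u),\theta\rangle=h_v(X,\theta)$ for some $v\in N(u)$. We omit $X$ when $X=V(F)$. Note that an active vertex is active in every set that contains it.

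The next lemma is the only place where we use the bound on $\tau$.

**Lemma 3.** *Fix a placement, a set $X$ and an angle $\beta\in(0,\pi)$. At most $4t^2$ vertices are active in $X$ both in a direction of angle less than $\beta$ and in a direction of angle greater than $\beta$.*

*Proof.* The lines through the origin with angles $0$ and $\beta$ bound four open sectors. The two directions of such a vertex lie in neighbouring sectors. There are four neighbouring pairs, so it suffices to prove the bound $t^2$ for one pair. Write its sectors as the open cones spanned by $d,d'$ and by $-d,d'$.

Suppose that $t^2+1$ vertices are active in both sectors. Sort them by $\langle\phi(u),d'\rangle$. By the Erdős–Szekeres theorem, there is a subsequence $a_1,\dots,a_{t+1}$ along which $\langle\phi(u),d\rangle$ is weakly monotone. The points are distinct. So for one of the two sectors, $\langle\phi(a_i),\theta\rangle$ is strictly increasing in $i$ for every $\theta$ in that sector.

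Let $b_j\in N(a_j)$ witness that $a_j$ is active in this sector. For $i>j$, the vertex $a_i$ lies further in the witnessing direction, so $a_i\notin N(b_j)$. This is a staircase of length $t+1$, a contradiction. ∎

**Making every vertex active.** A *candidate* for $u$ consists of a point, a direction and a weight. There are two kinds.

- A *real* candidate is $(z,\theta,+1)$ with $z\in R_u$ and $\theta\in\mathcal D$.
- A *virtual* candidate is $(q,\theta,\pm1)$, where $q$ is virtual for $u$ and $\theta$ is a normal of the unique spanned line through $q$. The weight is $+1$ for the upward normal and $-1$ for the downward normal.

There are $n^{O(1)}$ candidates. An *assignment* chooses a candidate $(\phi(u),\theta_u,w_u)$ for every $u$, and its weight is $\prod_u w_u$. It is *valid* if the following hold.

- **(V1)** Every $u$ is active in direction $\theta_u$.
- **(V2)** If $u$ is active in a direction $\theta\in\mathcal D$, then its candidate is real and $\theta_u\preceq\theta$.
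- **(V3)** If $uv\in E(F)$ and, for some $\theta\in\mathcal D$, the vertex $u$ is active in direction $\theta$ and $v$ in direction $-\theta$, then $\|\phi(u)-\phi(v)\|\le r$.

**Lemma 4.** *The total weight of the valid assignments is $\hom(F,G^\circ)$.*

*Proof.* For a placement $\phi$, let $C_v$ be the convex hull of $\phi(N(v))$. Call $u$ a *corner* if $\phi(u)$ is an extreme point of $C_v$ for some $v\in N(u)$. Equivalently, $u$ is active in some direction of $\mathcal D$.

Let $uv$ be a longest edge, suppose that it has positive length, and put $\theta=\phi(u)-\phi(v)$. Then $u$ is the unique maximizer of $\theta$ in $N(v)$, and $v$ is the unique maximizer of $-\theta$ in $N(u)$. This persists under a small rotation of $\theta$, so it also holds for some direction in $\mathcal D$. Hence three conditions are equivalent: (V3); all edges have length at most $r$; and all edges between corners have length at most $r$.

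Conditions (V1) and (V2) say the following. The corners are exactly the vertices with real candidates. The direction of a corner is the first one in $\mathcal D$ in which it is active. Every other vertex is active in the direction of its virtual candidate.

We group both the homomorphisms and the valid assignments by their set $A$ of corners and the restriction $\psi=\phi|_A$. In both cases $\psi$ satisfies the following conditions:

- it uses only real points;
- all edges inside $A$ have length at most $r$;
- every $C_v=\operatorname{conv}\psi(N(v)\cap A)$ is nonempty;
- every $u\in A$ is an extreme point of some $C_v$ with $v\in N(u)$.

Fix such a pair $(A,\psi)$, and let $Q_u=\bigcap_{v\in N(u)}C_v$. A placement extending $\psi$ has corner set $A$ if and only if it puts every $u\notin A$ in $Q_u$. In that case the hulls $C_v$ do not change. So the group contains $\prod_{u\notin A}|R_u\cap Q_u|$ homomorphisms.

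The valid assignments in the group have total weight $\prod_{u\notin A}W_u$. Here $W_u$ is the total weight of the virtual candidates $(q,\theta,w)$ for $u$ such that $q\in Q_u$ and $q$ maximizes $\theta$ over some $C_v$ with $v\in N(u)$. It remains to show that $W_u=|R_u\cap Q_u|$.

Fix $z\in R_u$, and let $L$ be the vertical line through $z$. If $L$ misses $Q_u$, it contributes to neither side. Otherwise $L\cap Q_u$ is a segment, possibly a single point, with lower end $q^-$ and upper end $q^+$.

By (G2), $L$ contains no extreme point of any $C_v$. So $q^+$ lies in the interior of an edge of some $C_v$ with $v\in N(u)$, and it maximizes the upward normal of that edge over $C_v$. This includes the case that $C_v$ is a segment. By (G1), $q^+\ne z$. Conversely, a point of $L\cap Q_u$ that maximizes an upward direction over such a $C_v$ must be $q^+$.

Hence the candidates of weight $+1$ on $L$ contribute $[q^+\text{ is above }z]$. By symmetry, those of weight $-1$ contribute $-[q^-\text{ is above }z]$. The sum is $[z\in Q_u]$, as required. ∎

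**The sweep.** The following lemma completes the proof of Theorem 1.

**Lemma 5.** *The total weight of the valid assignments can be computed in $k^{O(k)}n^{O(t^2)}$ time.*

*Proof.* Given an assignment, sort the vertices by $\alpha(\theta_u)$, breaking ties by a fixed order of $V(F)$. We treat each of the $k!$ possible outcomes $u_1,\dots,u_k$ separately. Let $\alpha_j=\alpha(\theta_{u_j})$, $\alpha_0=0$ and $\alpha_{k+1}=\pi$. For $0\le j\le k$, let $X_j=\{u_1,\dots,u_j\}$ and $Y_j=V(F)\setminus X_j$. We define two *cores*:

- $X_j^*$ consists of the vertices that are active in $X_j$ in some non-critical direction of angle greater than $\alpha_j$.
- $Y_j^*$ consists of the vertices that are active in $Y_j$ in some non-critical direction of angle less than $\alpha_{j+1}$.

By definition, and by continuity in $\theta$, every $v$ satisfies
$$\begin{aligned}h_v(X_j^*,\theta)&=h_v(X_j,\theta)&&\text{if }\alpha(\theta)\ge\alpha_j,\\ h_v(Y_j^*,\theta)&=h_v(Y_j,\theta)&&\text{if }\alpha(\theta)\le\alpha_{j+1}.\end{aligned}\tag{2}$$
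The *state* $S_j$ consists of the two cores with their candidates, together with the candidates of $u_j$ and $u_{j+1}$ when these exist. States have three properties.

*(i) Cores can be updated.* In a non-critical direction, maximizers are unique. So by (2), $X_j^*$ is the set of vertices that are active in $X_{j-1}^*\cup\{u_j\}$ in some non-critical direction of angle greater than $\alpha_j$. Likewise, $Y_{j-1}^*$ is the set of vertices that are active in $Y_j^*\cup\{u_j\}$ in some non-critical direction of angle less than $\alpha_j$. Both sets can be computed in polynomial time.

*(ii) Validity can be tested.* By (2), the state $S_j$ determines all values $h_v(V(F),\theta)$ with $\alpha_j\le\alpha(\theta)\le\alpha_{j+1}$. If such a $\theta$ lies in $\mathcal D$, then all vertices active in direction $\theta$ or $-\theta$ belong to the cores. So from $S_j$ we can test (V1) for $u_j$, and we can test (V2) and (V3) for all directions in this range. We can also test that $u_j$ is sorted before $u_{j+1}$. An assignment is valid and has the prescribed order exactly when all its states pass these tests.

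*(iii) Cores of valid assignments are small.* By (V1), every vertex of $X_j^*$ is active in $X_j$ in a direction of angle at most $\alpha_j$. By definition, it is also active in $X_j$ in a direction of larger angle. Lemma 3 with $\beta$ slightly above $\alpha_j$ gives $|X_j^*|\le4t^2$. Symmetrically, $|Y_j^*|\le4t^2$.

We now build a directed graph with layers $0,\dots,k$. Layer $j$ contains every conceivable state that passes the tests in (ii) and whose cores are subsets of $X_j$ and $Y_j$ of size at most $4t^2$. There is an arc from $S_{j-1}$ to $S_j$ if the two states agree on the candidate of $u_j$ and their cores, with their candidates, obey both rules in (i). The weight of this arc is the weight of the candidate of $u_j$.

A path through all layers defines an assignment. Induction upwards from $X_0^*=\emptyset$ and downwards from $Y_k^*=\emptyset$ shows that the states on the path are the true states of this assignment. So by (ii) and (iii), the paths correspond bijectively, and with equal weights, to the valid assignments with the prescribed order. The graph has $n^{O(t^2)}$ nodes, and dynamic programming gives the total weight of its paths. ∎

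## 4 Proof of Theorems 2 and 3: Lower bounds

We first give one reduction for all three types of hosts, and then apply it to specific configurations.

**Objects and gaps.** We describe hosts by *lower* and *upper objects*. Each lower object and upper object have a real *gap* $\Delta$.

- For unit ball graphs in $\mathbb R^d$, including $d=2$, objects are pairs $(x,y)\in\mathbb R^{d-1}\times\mathbb R$, and
$$\Delta\big((x,y),(x',y')\big)=y-y'-\langle x,x'\rangle.$$
This is the height of the point $(x,y)$ above the hyperplane with slope $x'$ and intercept $y'$.
- For disk graphs, objects are triples $(x,y,s)\in\mathbb R^3$ with $s>0$, and
$$\Delta\big((x,y,s),(x',y',s')\big)=y-y'-\frac{(x-x')^2}{s+s'}.$$

**Lemma 6.** *Take finitely many lower and upper objects such that no gap is zero. There is a host on these objects and one further vertex $*$ with the following edges. The lower objects form a clique, the upper objects form a clique, and $*$ is adjacent to everything. A lower and an upper object are adjacent if and only if their gap is negative.*

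*Proof.* Let $\varepsilon>0$ be small. For unit balls, place the lower and upper objects at
$$\big(\varepsilon x,\ \varepsilon^2(\tfrac12\|x\|^2-y)\big)\quad\text{and}\quad\big(\varepsilon x',\ 1-\varepsilon^2(\tfrac12\|x'\|^2+y')\big),$$
respectively, and place $*$ at $(0,\frac12)$. The squared distance of a lower and an upper object is $1+2\varepsilon^2\Delta+O(\varepsilon^4)$.

For disks, use the radii $2/s$ and $2/s'$ and the centres
$$\Big(\frac{2\varepsilon x}{s},\ \frac2s+\varepsilon^2\Big(y-\frac{x^2}{s}\Big)\Big)\quad\text{and}\quad\Big(-\frac{2\varepsilon x'}{s'},\ -\frac2{s'}+\varepsilon^2\Big(y'+\frac{x'^2}{s'}\Big)\Big),$$
and let $*$ be the disk of radius 1 around the origin. The squared distance of the two centres minus the squared sum of the radii is $4\varepsilon^2(1/s+1/s')\Delta+O(\varepsilon^4)$.

In both cases, the remaining pairs overlap in their interiors at $\varepsilon=0$, and hence also for small $\varepsilon$. ∎

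**Definition 2.** Let $\Gamma$ be a graph without isolated vertices. An *arrangement* of $\Gamma$ assigns a rational lower object $o_v$ to every vertex and a rational upper object $o_e$ to every edge, such that:

- **(A1)** $\Delta(o_v,o_e)=0$ if and only if $v\in e$;
- **(A2)** for $e=vv'$, the gradients of $\Delta(o_v,\cdot)$ and $\Delta(o_{v'},\cdot)$ at $o_e$ are linearly independent.

Let $T$ be the set of *incidences* $(v,e)$ with $v\in e$, and let $m=|T|$. A pattern $P$ *fits* the arrangement if it has more than $2m$ vertices and there are pairwise disjoint edges $a_1b_1,\dots,a_mb_m$ of $P$ and an enumeration $(v_1,e_1),\dots,(v_m,e_m)$ of $T$ such that
$$a_ib_j\in E(P)\ \Longrightarrow\ \Delta(o_{v_i},o_{e_j})\le0.$$

**Lemma 7.** *Suppose that $P$ fits an arrangement of $\Gamma$. Then the solutions of a CSP on $\Gamma$ can be counted in $O(D^{O(1)})$ time, using $O(1)$ evaluations of $|\mathrm{sub}(P,\cdot)|$ on hosts with $O(D^2)$ vertices and $O(\log D)$-bit coordinates. The exponent is absolute, and the constant factors depend computably on $P$ and the arrangement.*

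*Proof.* Let $H$ be the graph on the set of *colours* $V(\Gamma)\cup E(\Gamma)\cup\{*\}$ in which all pairs are adjacent, except for the pairs $v,e$ with $\Delta(o_v,o_e)>0$. We regard $T$ as a set of edges of $H$.

*The host.* For every variable $v$ and value $j\in[D]$, take the lower object obtained from $o_v$ by adding $j\delta$ to $y$. Give it colour $v$.

For every edge $e=vv'$, (A2) provides rational vectors $w$ and $w'$ along which the pair $(\Delta(o_v,\cdot),\Delta(o_{v'},\cdot))$ has derivatives $(-1,0)$ and $(0,-1)$ at $o_e$. For every allowed pair $(i,i')$ and all bits $\eta,\eta'\in\{0,1\}$, take the upper object
$$o_e+\delta(i+\tfrac12-\eta)\,w+\delta(i'+\tfrac12-\eta')\,w'.$$
Give it colour $e$ and sign $(-1)^{\eta+\eta'}$. All other vertices have sign $+1$.

The gap of this object with value $j$ of $v$ is $\delta(j-i-\frac12+\eta)+O(\delta^2D^2)$, and similarly for $v'$. The gaps of non-incident pairs change by $O(\delta D)$. Let $\delta$ be a small constant times $D^{-2}$. Then all gaps have absolute value at least $\delta/4$, so Lemma 6 applies with $\varepsilon$ a small constant times $D^{-1}$. Suitable constants can be found by repeated halving.

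In the resulting host $G$, value $j$ of $v$ is adjacent to the object above if and only if $j\le i-\eta$, and similarly for $v'$. Any two vertices whose colours are distinct and do not form an incidence are adjacent exactly as in $H$.

*Negative weights.* Replace every vertex $x$ of $G$ by $N_x$ copies of its disk or ball. In the new host, the number of occurrences of $P$ is
$$\sum_{\phi}\ \prod_{x}N_x(N_x-1)\cdots(N_x-|\phi^{-1}(x)|+1),$$
where $\phi$ ranges over the homomorphisms from $P$ to $G^\circ$. Let $N_x$ depend only on the colour and sign of $x$. This gives a polynomial of degree at most $k$ in $2|V(H)|$ variables. We interpolate it from its values on $\{0,\dots,k\}^{2|V(H)|}$.

Now substitute $N_x=\mathrm{sign}(x)\,\xi_c$, where $c$ is the colour of $x$, and extract the coefficient of $\prod_c\xi_c$. For $\ell\ge1$, the polynomial $N(N-1)\cdots(N-\ell+1)$ has no constant term, and its linear coefficient is $(-1)^{\ell-1}(\ell-1)!$. So only those $\phi$ contribute whose image contains exactly one vertex of every colour. Up to the factor $(-1)^{k-|V(H)|}$, the coefficient is
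$$\sum_Z\mathrm{sign}(Z)\,\Lambda(G[Z]),\qquad\text{where}\quad\Lambda(J)=\sum_\psi\ \prod_{c\in V(J)}(|\psi^{-1}(c)|-1)!\,.\tag{3}$$
Here $Z$ ranges over the sets with one vertex of every colour, and $\mathrm{sign}(Z)$ is the product of their signs. The map $\psi$ ranges over the vertex-surjective homomorphisms from $P$ to $J^\circ$.

*Cancellation.* A set $Z$ specifies a value for every variable, an allowed pair for every edge, and a bit for every incidence. Suppose that for some incidence $(v,e)$, the value $j$ of $v$ differs from the corresponding entry $i$ of the pair chosen for $e$. Flipping the bit of the first such incidence reverses $\mathrm{sign}(Z)$. It does not change $G[Z]$, viewed as a graph on the colours. So these terms of (3) cancel.

In the remaining terms the values form a solution of the CSP. Moreover $G[Z]=H-S$, where $S\subseteq T$ is the set of incidences with bit 1. Hence (3) equals the number of solutions times
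$$\Lambda^*=\sum_{S\subseteq T}(-1)^{|S|}\Lambda(H-S).$$

By inclusion–exclusion, $\Lambda^*$ is the sum of the positive terms of $\Lambda(H)$ belonging to those $\psi$ that map an edge of $P$ onto every edge in $T$. Since $P$ fits, such a $\psi$ exists: send $a_i$ to $v_i$, $b_i$ to $e_i$, and all other vertices to $*$. So $\Lambda^*>0$. We compute it by brute force and divide by it. ∎

**Arrangements for unit disk graphs.** A *layout* of $\Gamma$ gives the vertices distinct pairs $(x_v,\rho_v)$ of integers, called *column* and *level*, such that adjacent vertices lie in consecutive columns.

**Lemma 8.** *Every layout yields an arrangement for unit disk graphs in which $\Delta(o_u,o_e)>0$ if and only if $u$ lies in the column of an endpoint of $e$, at a higher level than that endpoint.*

*Proof.* Assume that the levels lie in $[0,R]$, and let $K=2R+1$. Let $o_v$ be the point $(x_v,\rho_v-Kx_v^2)$. For $e=vv'$ with $x_{v'}=x_v+1$, let $o_e$ be the line through $o_v$ and $o_{v'}$. At abscissa $x_v+j$ this line has height
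$$-K(x_v+j)^2+Kj(j-1)+\rho_v+j(\rho_{v'}-\rho_v).$$
For an integer $j\notin\{0,1\}$ we have $j(j-1)\ge|j|$. So the last three terms sum to at least $(K-R)|j|>R$, and the points of all other columns lie strictly below the line. In the columns of $v$ and $v'$, the gap is the difference of the levels.

This proves (A1) and the claim about the signs. The gradients in (A2) are $(-x_v,-1)$ and $(-x_{v'},-1)$, which are independent. ∎

For the $g\times g$ grid we use the *diagonal layout*, in which the vertex $(i,j)$ has column $i-j$ and level $i+j$. The ends of every edge lie on consecutive levels. Levels within one column have the same parity.

*Proof of Theorem 2.* Let $g=\lfloor\sqrt{\tau(P)/12}\rfloor\ge2$. By Lemma 1, $P$ has a staircase of length $4g^2$ with distinct vertices. The $g\times g$ grid has $m=4g(g-1)<4g^2$ incidences. Enumerate them by non-decreasing level of $v_i$, and pair them with the first $m$ edges of the staircase.

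We check that $P$ fits the arrangement of the diagonal layout. If $a_ib_j\in E(P)$, then $i\le j$, so $\rho_{v_i}\le\rho_{v_j}$. Suppose that $\Delta(o_{v_i},o_{e_j})>0$. By Lemma 8 and parity, $v_i$ is at least two levels above an endpoint of $e_j$. But $v_j$ is at most one level above that endpoint, a contradiction.

Part (b) now follows from Lemmas 7 and 2(a). So does part (a), where for given $g$ we enumerate the class until we find a pattern with $\tau(P)\ge12g^2$.

For part (c), let $P$ have an induced matching of size $m$. Let $\Gamma$ be a 4-regular bipartite graph with fewer than $m/4$ vertices, so that it has fewer than $m$ incidences. Put its two sides in columns 0 and 1, at distinct levels. In an induced matching, $a_ib_j\in E(P)$ implies $i=j$, so $P$ fits the arrangement of Lemma 8. Now apply Lemmas 7 and 2(b). ∎

*Proof of Corollary 2.* Paths, cycles and matchings have induced matchings of size $\Omega(k)$, so Theorem 2(c) applies. If $P$ is a path, then $|\mathrm{sub}(P,G)|=\sum_{P'}|\mathrm{ind}(P',G)|$, summed over all supergraphs $P'$ of $P$ on the same vertices. Only unit disk graphs $P'$ contribute. These graphs and their embeddings can be found in time depending only on $k$. ∎

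**Arrangements for unit ball graphs and disk graphs.** In these hosts the grid can be arranged with no positive gap at all.

*Proof of Theorem 3.* We give arrangements of the $g\times g$ grid in which all gaps are non-positive. Every pattern with a matching of size $4g^2$ fits such an arrangement, and a pattern of vertex cover number $\nu$ has a matching of size at least $\nu/2$. The theorem then follows from Lemmas 7 and 2(a).

For unit balls it suffices to take $d=3$. For $v\in[g]^2$ and $e=vv'$, let
$$o_v=(v,-\|v\|^2),\qquad o_e=(-v-v',\langle v,v'\rangle).$$
Then
$$\Delta(o_u,o_e)=-\langle u-v,u-v'\rangle=\tfrac14-\big\|u-\tfrac12(v+v')\big\|^2.$$
This is zero for $u\in e$ and negative for all other lattice points $u$. The gradients $(-v,-1)$ and $(-v',-1)$ are independent.

For disks, use the diagonal layout, and put $M=2g$ and $Q=M(M+1)$. For a vertex $v$, and for an edge $e=vv'$ with $\rho_{v'}=\rho_v+1$, let
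$$o_v=\Big(2x_v,\ -\frac{\rho_v}{Q},\ \rho_v\Big),\qquad o_e=\Big(x_v+x_{v'},\ -\frac{M+1+\rho_v}{Q},\ M-\rho_v\Big).$$
Both third coordinates are positive. For a vertex $u$, put $a=2x_u-x_v-x_{v'}$, which is odd, and $b=\rho_u+M-\rho_v$, which is a positive integer. Then $\Delta(o_u,o_e)=(2M+1-b)/Q-a^2/b$, and so
$$-Qb\,\Delta(o_u,o_e)=(b-M)(b-M-1)+Q(a^2-1)\ge0.$$
Equality means that $x_u\in\{x_v,x_{v'}\}$ and $\rho_u\in\{\rho_v,\rho_{v'}\}$. By parity, this holds exactly for $u\in e$.

Finally, the derivatives of the gap in the first two coordinates of $o_e$ are $2a/b$ and $-1$. Since $a$ has opposite signs for the two endpoints, (A2) holds. ∎

## 5 Proof of Theorem 4: The dependence on the ply

For a symmetric matrix $A$, the hafnian $\operatorname{haf}A$ is the sum, over all perfect matchings of the index set, of the products of the corresponding entries. All matrices in this section are over $\mathbb F_3$. We first show that doubled vertices can be removed by Gaussian elimination.

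**Lemma 9.** *Let $A$ be a symmetric matrix indexed by $W\cup Z$, with $A_{ZZ}$ invertible. Let $A'$ be obtained from $A$ by repeating every row and column in $Z$, so that the two copies of $z$ are joined by the entry $A_{zz}$. Then*
$$\operatorname{haf}A'=\pm\operatorname{haf}\big(A_{WW}-A_{WZ}A_{ZZ}^{-1}A_{ZW}\big).$$

*Proof.* Regard the indices as basis vectors and $A$ as a bilinear form. The hafnian of the Gram matrix of a list of vectors is symmetric and multilinear in these vectors. It vanishes if three of them are equal, because permuting the three cyclically splits the perfect matchings into triples of equal weight. So if a vector occurs twice in the list, we may add any multiple of it to any other entry.

Using such steps, replace every $w\in W$ by its projection orthogonal to the span of $Z$. The Gram matrix of these projections is the Schur complement in the statement. By steps of the same kind, applied to both copies at once, turn $Z$ into an orthogonal basis of its span. This is possible because the form is non-degenerate on the span and the characteristic is odd. Now the two copies of each basis vector must be matched to each other, and each such pair contributes a nonzero factor. ∎

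We start from the following result of Dell et al. [14, proof of Theorem 1.3(iii)]. Assuming the randomized ETH, one cannot decide in $2^{o(m)}$ time whether the permanent of a matrix with $m$ nonzero entries, all equal to $\pm1$, is divisible by 3.

**Lemma 10.** *Given such a matrix and an integer $1\le q\le m$, one can construct in polynomial time a unit disk graph $G$, with $O(m^2/q)$ vertices and an embedding of ply $O(q)$, whose number of perfect matchings is divisible by 3 if and only if the permanent is.*

*Proof.* **Routing.** View the matrix as a weighted bipartite graph, which we may assume has no isolated vertices. Replace every vertex of degree $d$ by a path on $2d-1$ vertices with edges of weight 1, attaching its $d$ edges at the odd positions. This preserves the hafnian and makes the graph subcubic.

Split each side into $O(m/q)$ groups of at most $q$ vertices. Put the $i$-th left group at the grid point $(2i,0)$ and the $j$-th right group at $(0,2j-1)$. Route an edge between them through $(2i,2j-1)$, subdividing it at every grid point. Its first segment keeps the original weight, and the others get weight 1. The route has odd length, so the hafnian is preserved.

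We obtain a weighted subcubic graph $B$ with a *cluster* of $O(q)$ vertices at every point of a grid of side $O(m/q)$. Edges join only neighbouring clusters. Add a border of empty clusters, so that every nonempty cluster has four neighbours.

**Connectors.** We build an unweighted graph $G_0$ containing $V(B)$, in which every cluster is a clique. Consider neighbouring clusters $X$ and $Y$, with arbitrary linear orders on them. Add two cliques
$$C=\{c_0,\dots,c_\ell\}\quad\text{and}\quad C'=\{c'_1,\dots,c'_{\ell+1}\},$$
called *connectors*, with the following edges.

- $c_i$ is adjacent to $c'_j$ if and only if $i\ge j$.
- The *hub* $c_0$ is adjacent to all of $X$, and the hub $c'_{\ell+1}$ is adjacent to all of $Y$.
- For $1\le i\le\ell$, the vertex $c_i$ is adjacent to all of $X$ except a final segment with indicator vector $\mathbf s_i$. Likewise, $c'_i$ is adjacent to all of $Y$ except a final segment with indicator vector $\mathbf t_i$.

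There are no other edges. We choose $\ell$ and the segments below.

Let $G$ be obtained from $G_0$ by giving every connector vertex an adjacent twin. Let $A$ be the adjacency matrix of $G_0^\circ$, and let $Z$ be the set of connector vertices. Then $G$ has $\operatorname{haf}A'$ perfect matchings modulo 3. We compute the Schur complement in two stages.

First eliminate the hubs. They are pairwise non-adjacent, so their block is the identity. Eliminating $c_0$ subtracts 1 from all entries on $X\cup(C\setminus\{c_0\})$. So the block of every connector becomes zero. The block of every cluster also becomes zero, since it meets four hubs and $1-4=0$ in $\mathbb F_3$. The column of $c_i$ on $X$ becomes $-\mathbf s_i$, and the column of $c'_i$ on $Y$ becomes $-\mathbf t_i$.

Next eliminate the rest of $C\cup C'$. Its block is $\left(\begin{smallmatrix}0&U\\U^{\mathsf T}&0\end{smallmatrix}\right)$ with $U_{ij}=[i\ge j]$, which is invertible with $(U^{-1})_{ij}=[i=j]-[i=j+1]$. This step leaves the blocks of $X$ and $Y$ zero. The block between $X$ and $Y$ becomes
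$$\sum_{i=1}^{\ell}\mathbf s_i(\mathbf t_{i+1}-\mathbf t_i)^{\mathsf T},\qquad\text{where }\mathbf t_{\ell+1}=\mathbf 0.\tag{4}$$

Write $\chi_x$ and $\chi'_y$ for the indicator vectors of the final segments of $X$ and $Y$ that start at positions $x$ and $y$. Three consecutive pairs $(\mathbf s_i,\mathbf t_i)$ equal to
$$(\chi_x,\chi'_{y+1}),\quad(\chi_{x+1},\chi'_y),\quad(\mathbf 0,\chi'_{y+1})$$
contribute $(\chi_x-\chi_{x+1})(\chi'_y-\chi'_{y+1})^{\mathsf T}$ to (4). This matrix has a single 1, at position $(x,y)$.

Use such a triple once for every edge of $B$ of weight 1 between $X$ and $Y$, and twice for every edge of weight $-1$. Then $\ell=O(q)$, and the Schur complement is the matrix of $B$. By Lemma 9, $G$ has the required number of perfect matchings modulo 3. It has $O(m^2/q)$ vertices and maximum degree $O(q)$.

**Embedding.** Give the cluster at the grid point $(i,j)$ the centre $i(\frac{14}5,\frac35)+j(-\frac35,\frac{14}5)$. Give its four connectors the centres obtained by adding $(\pm1,0)$ and $(0,\pm1)$, each on the side of the corresponding neighbour.

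Two connectors of the same grid edge then differ by $\pm(\frac45,\frac35)$ or $\pm(-\frac35,\frac45)$, so their distance is 1. Apart from these pairs and the pairs formed by a cluster and its own connector, all centres have distance at least $\sqrt2$.

Place a vertex with centre $c$ at $c+\varepsilon o$, for an offset $o$ of length $O(q)$, where $\varepsilon$ is a small constant times $q^{-2}$. If two centres differ by a unit vector $w=c'-c$, then their vertices have squared distance
$$1+2\varepsilon\langle w,o'-o\rangle+O(\varepsilon^2q^2).$$
So they are adjacent exactly when $\langle w,o'\rangle<\langle w,o\rangle$, provided that these two numbers differ by at least $\frac12$.

Give the $i$-th vertex of a cluster the offset $(i,i)$. Each of its connectors then sees the cluster in increasing or decreasing order, and this is the order we use above. A connector has exactly two centres at distance 1, in linearly independent directions. Hence the two inner products of each of its vertices can be prescribed independently. One sets the segment of the cluster, and the other sets the rule $i\ge j$.

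Twins get the same point. This embeds $G$, and the ply is $O(q)$ because the degree is. ∎

*Proof of Theorem 4.* Apply Lemma 10 with $q=\lceil m^{2\gamma/(1+\gamma)}\rceil$. Add isolated edges, if necessary, so that $n=\Theta(m^2/q)$. The ply is $O(q)=O(n^\gamma)$, and $\sqrt{n^{1+\gamma}}=O(m)$. So a $2^{o(\sqrt{pn})}$ time algorithm would decide divisibility of the permanent in $2^{o(m)}$ time. ∎

## 6 Conclusion

We classified the patterns that can be counted in FPT time in unit disk graphs, in disk graphs, and in unit ball graphs of higher dimension. In dimension one every pattern is tractable, by a simple argument. For each component of a quotient in (1), guess the integer parts of the coordinates and the order of the fractional parts, and then count by a scan. Polynomial time is not to be expected there, since Liu and Meng [20] proved that counting perfect matchings in unit interval graphs is #P-complete. So the criterion is trivial on the line, it is bounded $\tau$ in the plane, and it is bounded vertex cover number from dimension three on.

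Several questions remain. Under ETH, the optimal exponent of $n$ for a fixed pattern in unit disk graphs lies between $\Omega(\sqrt\tau)$ and $O(\tau^2)$, and we do not know how to determine it more precisely. Our algorithm needs an embedding, whereas a maximum clique, first found from an embedding in [8], can also be found without one. It would be interesting to know whether Theorem 4 holds for Hamiltonian paths. Finally, Corollary 2 shows that induced copies are hard to count in general, but we leave their classification by pattern class open.
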